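\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\vol}{{\rm vol}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Spectrum of $-4\Delta+R$ and conical singularities]{A short proof of the discreteness of the spectrum of $-4\Delta+R$ on manifolds with non-isolated conical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we give a short proof of a theorem of Dai and Wang: on a compact manifold with non-isolated conical singularities whose $f$-dimensional cross sections have scalar curvature greater than $f-1$, the operator $-4\Delta+R$ is semi-bounded and has discrete spectrum. The proof consists of applying the operator to the single function $r^{-(f-1)/2}$. It needs no Hardy inequality, no gluing, and no embedding theorem beyond the Rellich lemma on smooth compact domains. The same method gives the sharp threshold for the cross sections, the optimal growth exponent for eigenfunctions, and the theorem of Dai and Wang on Perelman's $W$-functional.
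\end{abstract}

\maketitle

\section{Introduction}
\noindent Among the tools that Perelman \cite{Per02} brought to the Ricci flow are two variational problems attached to the Schr\"odinger operator
\[
L=L_g:=-4\Delta_g+R_g,
\]
where $R_g$ is the scalar curvature. On a closed manifold $(M^n,g)$, the $\lambda$-functional is the lowest eigenvalue of $L$. The $\mu$-functional $\mu(g,\tau)$, for $\tau>0$, is the infimum of
\[
W(g,u,\tau)=(4\pi\tau)^{-\frac n2}\int_M\left[\tau(4|\nabla u|^2+R_gu^2)-u^2\ln u^2-nu^2\right]d\vol_g
\]
over positive $u$ with $\|u\|^2_{L^2}=(4\pi\tau)^{n/2}$.

At distance $r$ from a conical singularity, $R_g$ may be negative and of size $r^{-2}$, so that even the finiteness of these quantities requires proof. Isolated singularities were treated by Dai and Wang \cite{DW18,DW20}, Ozuch \cite{Ozu20}, and Kr\"oncke and Vertman \cite{KV21}. The non-isolated case is due to Dai and Wang \cite{DW22}. Our purpose is to simplify the proof of their main theorem.

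\subsection{Spectral properties of the operator $-4\Delta+R$}
The manifolds in question are compact and connected, with a boundary that fibers over a closed manifold, $\pi:\partial M\to B$, with $f$-dimensional fibers $F_y=\pi^{-1}(y)$. Near $\partial M$ the metric is asymptotic to $dr^2+r^2\hat g+\pi^*\check g$, where $\hat g$ is a metric on the fibers and $\check g$ is a metric on $B$; see Definition \ref{defn}. We write $\mathring M$ for the interior of $M$.

\begin{thm}[{Dai--Wang \cite[Theorem 1.1]{DW22}}]\label{thm: main}
Suppose that $(M^n,g)$ is a compact manifold with non-isolated conical singularities and that $R_{\hat g}>f-1$ on $\partial M$. Then $L$ is semi-bounded on $C_0^\infty(\mathring M)$. Its Friedrichs extension has discrete spectrum
\[
\lambda_1<\lambda_2\le\lambda_3\le\cdots\to+\infty,
\]
counted with multiplicity, and $L^2(M)$ has an orthonormal basis of eigenfunctions, all smooth on $\mathring M$.
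\end{thm}

The proof in \cite{DW22}, where $n\geq 4$, has two parts. The first is a coercivity estimate in a weighted Sobolev space. It is derived for the model metric on a collar from O'Neill's formula, a conjugation and Hardy's inequality, and is then carried over to $g$ and to the whole manifold \cite[Lemma 4.1, Proposition 4.2]{DW22}. The second is the compact embedding of that space in $L^2$, which is derived by comparing the collar with a cylinder and is again carried over \cite[Lemma 3.7, Proposition 3.8]{DW22}. Another route to compactness, valid on stratified spaces, is that of Akutagawa, Carron and Mazzeo \cite{ACM14}. It passes through a global Sobolev inequality and heat semigroup estimates.

We replace both parts by one pointwise computation:
\begin{equation}\label{eqn: key}
w=r^{-\frac{f-1}{2}}\qquad\Longrightarrow\qquad \frac{Lw}{w}=\frac{R_{\hat g}-(f-1)+o(1)}{r^2}\quad\text{as }r\to0 .
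\end{equation}
The hypothesis thus makes $Lw/w$ tend to $+\infty$. After one integration by parts on $(M,g)$ itself, $Lw/w$ takes the place of the potential $R_g$. Semi-boundedness is then evident. So is compactness, because functions of bounded energy have uniformly small $L^2$ norm near $\partial M$.

\begin{remark}
The general principle used here is classical. The integration by parts is Jacobi's ground state substitution, which also underlies the usual proof of Hardy's inequality. That a potential tending to $+\infty$ forces a discrete spectrum goes back to Friedrichs \cite{Fri34}. On manifolds the two are often combined in the form of Barta's inequality and Persson's formula; see \cite[\S3]{BJM}, and also \cite{Bai79}. Our contribution is the observation that, through \eqref{eqn: key}, this principle gives the whole of Theorem \ref{thm: main}. We prove the principle in full in Proposition \ref{prop: criterion}.
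\end{remark}

Other choices of $w$ give more. Let $\hat L$ be the operator on $\partial M$ that acts on each fiber as $-4\Delta_{\hat g}+R_{\hat g}$. Let $\lambda(F_y)$ be its lowest eigenvalue on $F_y$, and set
\[
\lambda_F:=\inf_{y\in B}\lambda(F_y)\ \ge\ \min_{\partial M}R_{\hat g}.
\]

\begin{thm}\label{thm: sharp}
The conclusions of Theorem \ref{thm: main} hold whenever $\lambda_F>f-1$. If $\lambda_F<f-1$, then $L$ is not semi-bounded on $C_0^\infty(\mathring M)$.
\end{thm}

For isolated singularities, this threshold for semi-boundedness is due to Ozuch \cite{Ozu20}.

\begin{thm}\label{thm: asymptotic}
If $\lambda_F>f-1$, then every eigenfunction $u$ of the Friedrichs extension of $L$ satisfies, for $i=0,1$ and as $r\to0$,
\begin{equation}\label{eqn: asymptotic}
|\nabla^iu|=O(r^{a-i})\quad\text{for every}\quad a<a_0:=-\frac{f-1}{2}+\frac{\sqrt{\lambda_F-(f-1)}}{2}.
\end{equation}
\end{thm}

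\begin{remark}
Since $a_0>-\frac{f-1}{2}\ge-\frac{n-2}{2}$, this contains the estimate $|\nabla^iu|=o(r^{-\frac{n-2}{2}-i})$, which is proved in \cite[Theorem 1.4]{DW22} by Nash--Moser iteration. It is suggested in \cite[Remark 1.5]{DW22} that $n$ can be replaced by $f$ in that estimate. By \eqref{eqn: asymptotic}, it can always be replaced by $f+1$, and by $f$ if $\lambda_F>f$. For $\lambda_F\le f$ the latter may fail, by Remark \ref{rem: optimal}.
\end{remark}

\subsection{The $W$-functional}
Following \cite{DW22}, we denote by $W^{1,2}_{1-n/2}(M)$ the completion of $C_0^\infty(\mathring M)$ in the norm given by
\[
\|u\|_*^2=\int_M\left(|\nabla u|^2+r^{-2}u^2\right)d\vol_g .
\]
The next statement contains \cite[Theorem 1.6]{DW22}.

\begin{thm}\label{thm: W}
Suppose that $\lambda_F>f-1$ and $\tau>0$. Then $W(g,\cdot,\tau)$ is bounded below on the set of positive $u\in W^{1,2}_{1-n/2}(M)$ with a prescribed nonzero $L^2$ norm. The infimum is attained by a smooth positive function, which satisfies \eqref{eqn: asymptotic}.
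\end{thm}

We do not discuss the further results of \cite{DW22} on horns, or on expansions and solitons at isolated singularities.

\subsection{Organization of the paper}
In \S\ref{section: manifolds}, we fix the class of metrics and verify \eqref{eqn: key}. In \S\ref{section: spectrum}, we prove Theorems \ref{thm: main} and \ref{thm: sharp}. The proof of Theorem \ref{thm: main} consists of \S\ref{section: manifolds} and \S\ref{subsect: main} alone. Theorem \ref{thm: asymptotic} is proved in \S\ref{section: asymptotic}, and Theorem \ref{thm: W} in \S\ref{section: W}.

\section{Manifolds with non-isolated conical singularities}\label{section: manifolds}

\begin{defn}\label{defn}
Let $M^n$, $n\ge2$, be a compact connected manifold with boundary, and $g$ a smooth metric on $\mathring M$. We call $(M,g)$ a compact manifold with non-isolated conical singularities if the following hold.
\begin{enumerate}
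\item There is a Riemannian submersion $\pi:(\partial M,g_{\partial M})\to(B^b,\check g)$ onto a closed manifold, with fibers of dimension $f=n-1-b$. We put $\hat g=g_{\partial M}-\pi^*\check g$, and write $\hat g_y$ for the metric it induces on $F_y$.
\item On a collar of $\partial M$ with radial coordinate $r$, we have $g=g_0+h$, where $g_0=dr^2+r^2\hat g+\pi^*\check g$ and
\begin{equation}\label{eqn: h}
r^k|\nabla_{g_0}^kh|_{g_0}\to0\quad\text{uniformly as }r\to0,\qquad k=0,1,2.
\end{equation}
\end{enumerate}
\end{defn}

In \cite[Definition 2.1]{DW22}, the quantities in \eqref{eqn: h} are required to be $O(r^\alpha)$ for some $\alpha>0$ and all $k$, which is more than we need. Connectedness is implicit there, as $\lambda_1<\lambda_2$ fails without it. After shrinking the collar, we extend $r$ to a smooth function on $M$ that is positive on $\mathring M$. Functions are real valued, and integrals are taken over $M$ with respect to $d\vol_g$ unless indicated otherwise.

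All that we need to know about $g$ comes from the usual rescaling at an edge (cf. \cite{Maz91}). Take points $x_j$ with $\epsilon_j:=r(x_j)\to0$. After passing to a subsequence, they converge in $M$ to a point $z_\infty$ of some fiber $F_y$. Choose coordinates on $B$ that are orthonormal at $y$, trivialize $\pi$ near $y$, and write $x_j=(\epsilon_j,y_j,z_j)$. For $(s,\eta,z)\in Z:=(0,\infty)\times\mathbb R^b\times F_y$, put
\[
\Theta_j(\eta,z)=(y_j+\epsilon_j\eta,z),\qquad \Phi_j(s,\eta,z)=(\epsilon_js,\Theta_j(\eta,z)),\qquad g_j=\epsilon_j^{-2}\Phi_j^*g .
\]
These are defined on any given compact set once $j$ is large, and $\Phi_j(1,0,z_j)=x_j$.

\begin{lem}\label{lem: rescaling}
The metrics $g_j$ converge in $C^2_{\rm loc}(Z)$ to $g_\infty:=ds^2+s^2\hat g_y+|d\eta|^2$.
\end{lem}

\begin{proof}
The maps $\Theta_j$ converge smoothly on compact sets to $(\eta,z)\mapsto(y,z)$. Hence
\[
\epsilon_j^{-2}\Phi_j^*g_0=ds^2+s^2\,\Theta_j^*\hat g+\check g_{kl}(y_j+\epsilon_j\eta)\,d\eta^kd\eta^l
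\]
converges to $g_\infty$ in the same sense. With respect to this metric, the $k$-th covariant derivative of $\epsilon_j^{-2}\Phi_j^*h$ has norm $s^{-k}\,(r^k|\nabla^k_{g_0}h|_{g_0})\circ\Phi_j$, which tends to zero for $k\le2$.
\end{proof}

\begin{lem}\label{lem: computation}
For $a\in\mathbb R$ and $\psi\in C^\infty(\partial M)$ we have, uniformly as $r\to0$,
\begin{equation}\label{eqn: computation}
r^{2-a}L(r^a\psi)=\hat L\psi-\left[f-1+(2a+f-1)^2\right]\psi+o(1).
\end{equation}
The case $\psi=1$, $a=-\frac{f-1}{2}$ is \eqref{eqn: key}.
\end{lem}

\begin{proof}
It is enough to check this along sequences $x_j$ as above. The left hand side at $x_j$ equals $L_{g_j}(s^a\,\psi\circ\Theta_j)$ at $(1,0,z_j)$. By Lemma \ref{lem: rescaling}, this tends to $L_{g_\infty}(s^a\psi|_{F_y})$ at $(1,0,z_\infty)$. As $g_\infty$ is the product of a cone and a Euclidean space,
\[
L_{g_\infty}=-4\Big(\partial_s^2+\frac fs\,\partial_s+\Delta_\eta\Big)+\frac{\hat L-f(f-1)}{s^2}.
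\]
Finally, $4a(a+f-1)+f(f-1)=f-1+(2a+f-1)^2$.
\end{proof}

\section{Spectrum of $-4\Delta+R$}\label{section: spectrum}
\noindent In this section, we first prove Theorem \ref{thm: main}. We then vary the function $w$ to obtain Theorem \ref{thm: sharp}.

\subsection{Semi-boundedness and discreteness}\label{subsect: main}

\begin{prop}\label{prop: criterion}
Suppose that there is a smooth function $w>0$ on $\mathring M$ such that $V:=Lw/w\to+\infty$ as $r\to0$. Then the conclusions of Theorem \ref{thm: main} hold.
\end{prop}

\begin{proof}
{\bf Step 1. Semi-boundedness.} For $u\in C_0^\infty(\mathring M)$, we have
\[
|\nabla u|^2=w^2|\nabla(u/w)|^2+\langle\nabla w,\nabla(u^2/w)\rangle .
\]
Integrating the last term by parts gives
\begin{equation}\label{eqn: Jacobi}
Q(u):=(Lu,u)_{L^2}=\int\left(4w^2|\nabla(u/w)|^2+Vu^2\right).
\end{equation}
The sublevel sets of $V$ are compact, so $V+A\ge1$ for some constant $A$. Therefore
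\[
\|u\|_H^2:=Q(u)+A\|u\|_{L^2}^2\ge\|u\|_{L^2}^2 .
\]
Let $H$ be the completion of $C_0^\infty(\mathring M)$ in this norm, that is, the form domain of the Friedrichs extension. Along a Cauchy sequence, both $\sqrt{V+A}\,u_j$ and $w\nabla(u_j/w)$ converge in $L^2$. So $H\subset L^2\cap W^{1,2}_{\rm loc}(\mathring M)$, and the integral in \eqref{eqn: Jacobi} represents $Q$ on all of $H$.

{\bf Step 2. Discreteness.} Let $\|u_j\|_H\le1$. By \eqref{eqn: Jacobi}, the $u_j$ are bounded in $W^{1,2}$ on each compact subset of $\mathring M$. By the Rellich lemma, a subsequence converges in $L^2$ on each of the compact sets $\{V+A\le t\}$. Outside them, \eqref{eqn: Jacobi} gives
\[
\int_{\{V+A>t\}}u_j^2\le\frac1t .
\]
So the subsequence converges in $L^2(M)$, and the inclusion $H\subset L^2$ is compact. The inverse of the Friedrichs extension of $L+A$ is bounded from $L^2$ to $H$, and hence is compact on $L^2$. The spectral theorem now provides the eigenvalues $\lambda_k\to+\infty$ and the orthonormal basis. The eigenfunctions are smooth by interior regularity.

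{\bf Step 3. Simplicity of $\lambda_1$.} If $u\in C_0^\infty(\mathring M)$, then $|u|$ is Lipschitz with compact support, so it lies in $H$, and it has the same norm as $u$. By approximation and weak compactness, $|u|\in H$ for every $u\in H$, and $Q(|u|)=Q(u)$ by \eqref{eqn: Jacobi}. Thus if $u$ is a first eigenfunction, then $|u|$ also minimizes the Rayleigh quotient and is a first eigenfunction. By the strong maximum principle, $|u|>0$ on $\mathring M$. An eigenspace of dimension at least two would contain a nonzero function vanishing at a given point. So $\lambda_1<\lambda_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
By \eqref{eqn: key}, Proposition \ref{prop: criterion} applies to $w=r^{-\frac{f-1}{2}}$.
\end{proof}

\subsection{The sharp condition on the cross sections}

\begin{lem}\label{lem: w}
Suppose that $\lambda_F>f-1$ and $-\frac{f-1}{2}\le a<a_0$. Then there are a smooth function $w$ on $\mathring M$ and a constant $c>0$ such that $cr^a\le w\le c^{-1}r^a$ on $\mathring M$, and $Lw/w\ge cr^{-2}$ near $\partial M$.
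\end{lem}

\begin{proof}
Put $\kappa=f-1+(2a+f-1)^2$, so that $\kappa<\lambda_F$. For $y\in B$, choose $\psi_y\in C^\infty(\partial M)$ whose restriction to each component of $F_y$ is a positive first eigenfunction of $\hat L$ on that component. The inequalities $\psi_y>0$ and $\hat L\psi_y>\kappa\psi_y$ hold on $F_y$, and hence on all nearby fibers. Since $\hat L$ commutes with multiplication by functions on $B$, a partition of unity on $B$ combines finitely many $\psi_y$ into a function $\psi>0$ with $\hat L\psi>\kappa\psi$ on $\partial M$. Take any smooth $w>0$ that equals $r^a\psi$ near $\partial M$, and apply \eqref{eqn: computation}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: sharp}]
The first assertion follows from Lemma \ref{lem: w} and Proposition \ref{prop: criterion}. For the second, choose $y$ with $\lambda(F_y)<f-1$ and a corresponding eigenfunction $\psi$ on $F_y$ of unit $L^2$ norm. On $Z$ consider
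\[
U=s^{-\frac{f-1}{2}}\,\xi(\ln s)\,\chi(\eta)\,\psi(z),\qquad \xi\in C_0^\infty(\mathbb R),\quad \chi\in C_0^\infty(\mathbb R^b),\quad\|\chi\|_{L^2}=1 .
\]
The change of variable $t=\ln s$ gives
\[
(L_{g_\infty}U,U)_{L^2}=\int_{\mathbb R}\left[4(\xi')^2+(\lambda(F_y)-f+1)\xi^2\right]dt+4\|\nabla\chi\|_{L^2}^2\int_{\mathbb R}e^{2t}\xi^2\,dt .
\]
We make this negative by dilating first $\xi$ and then $\chi$. Now apply Lemma \ref{lem: rescaling} with $y_j=y$. The Rayleigh quotient of $U\circ\Phi_j^{-1}$ for $g$ is $\epsilon_j^{-2}$ times that of $U$ for $g_j$, and so it tends to $-\infty$.
\end{proof}

\section{Asymptotic behavior of eigenfunctions}\label{section: asymptotic}
\noindent In this section, we prove Theorem \ref{thm: asymptotic} by using $w$ as a barrier. From now on $\lambda_F>f-1$. The space $H$ and the form $Q$ do not depend on $w$, so \eqref{eqn: Jacobi} is available for every $w$ given by Lemma \ref{lem: w}. We write $Q(u,\varphi)$ for the associated bilinear form. The following lemma is an instance of Stampacchia's truncation method.

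\begin{lem}\label{lem: barrier}
Let $u\in H$ and $\Lambda$ be continuous functions on $\mathring M$ with $\Lambda u\in L^2$ and $\limsup_{r\to0}r^2\Lambda\le0$. If $Q(u,\varphi)=\int\Lambda u\varphi$ for all $\varphi\in H$, then $u=O(r^a)$ for every $a<a_0$.
\end{lem}

\begin{proof}
We may assume that $a\ge-\frac{f-1}{2}$. Take $w$ from Lemma \ref{lem: w}. Then $V=Lw/w>\Lambda$ outside a compact set $K\subset\mathring M$. Choose $k>0$ with $|u|\le kw$ on $K$, and put $\varphi=(u-kw)_+$. By \eqref{eqn: Jacobi}, this truncation does not increase the $H$ norm of a function in $C_0^\infty(\mathring M)$. So $\varphi\in H$, as in Step 3 above. Polarizing \eqref{eqn: Jacobi}, we get
\[
0=Q(u,\varphi)-\int\Lambda u\varphi=\int_{\{u>kw\}}\left(4w^2|\nabla(u/w)|^2+(V-\Lambda)u\varphi\right).
\]
The open set $\{u>kw\}$ misses $K$, so the integrand is positive on it. Hence this set is empty. The same applies to $-u$.
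\end{proof}

For the gradient we use a standard interior estimate. Suppose that $U\in W^{1,2}$ satisfies, on a coordinate ball,
\begin{equation}\label{eqn: interior}
|\Delta U|\le C_0\big(1+|U|^{1+\frac1n}\big),\qquad\|U\|_{L^2}\le C_0 .
\end{equation}
Then $U$ is $C^1$ on a smaller ball, with a bound that depends only on the balls, on $C_0$, and on $C^2$ bounds for the metric and its inverse. Indeed, the interior $L^p$ theory \cite[\S9.5]{GT} turns an $L^p$ bound, $p\ge2$, into a $W^{2,pn/(n+1)}$ bound on a smaller ball. By Sobolev embedding, this gives an $L^{p'}$ bound with $\frac1{p'}=\max\{\frac1p-\frac1n,0\}$. After finitely many steps $U$ and $\Delta U$ are bounded, and one more step gives the $C^1$ bound.

\begin{lem}\label{lem: gradient}
Let $u\in C^\infty(\mathring M)$ satisfy $|Lu|\le C\big(|u|+\big|u\ln|u|\big|\big)$.
\begin{enumerate}
\item If $u\in L^2$, then $u=O(r^{-n/2})$.
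\item If $u=O(r^a)$, then $|\nabla u|=O(r^{a-1})$.
\end{enumerate}
\end{lem}

\begin{proof}
In case (1), set $a=-\frac n2$. It suffices to bound $r^{-a}(|u|+r|\nabla u|)$ along any sequence $x_j$ as in \S\ref{section: manifolds}. In both cases, the functions $U_j=\epsilon_j^{-a}u\circ\Phi_j$ are bounded in $L^2$ on a fixed ball about $(1,0,z_\infty)$, and
\[
|L_{g_j}U_j|\le C\epsilon_j^2\,|U_j|\left(1+|a\ln\epsilon_j|+\big|\ln|U_j|\big|\right).
\]
By Lemma \ref{lem: rescaling}, they satisfy \eqref{eqn: interior} for the metrics $g_j$, with all constants independent of $j$. So they are bounded in $C^1$ near $(1,0,z_\infty)$, which is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: asymptotic}]
Apply Lemma \ref{lem: barrier} with $\Lambda$ equal to the eigenvalue, and then Lemma \ref{lem: gradient}(2).
\end{proof}

\begin{remark}\label{rem: optimal}
The exponent $a_0$ cannot be increased. Let $M$ be the product of an $(f+1)$-disc and a flat torus, $f\ge2$, with $g=g_0$ near $\partial M$ and with round fibers of any constant scalar curvature $\lambda_F>f-1$. The average $\bar u(r)$ of a positive first eigenfunction over $\{r\}\times\partial M$ is a nonzero solution of
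\[
-4\Big(\bar u''+\frac fr\,\bar u'\Big)+\frac{\lambda_F-f(f-1)}{r^2}\,\bar u=\lambda_1\bar u .
\]
The larger indicial root of this equation at $r=0$ is $a_0$, so $\bar u$ is not $o(r^{a_0})$.
\end{remark}

\section{The infimum of the $W$-functional and its minimizer}\label{section: W}
\noindent In this section, we prove Theorem \ref{thm: W} by the direct method, as Rothaus \cite{Rot81} did in the smooth case. For this, an embedding of $H$ in any $L^p$ with $p>2$ is enough. We obtain one by interpolation, using the map $u\mapsto r^{f/2}u$ of \cite[Lemma 3.7]{DW22}.

\begin{lem}\label{lem: Lp}
We have $H=W^{1,2}_{1-n/2}(M)$ with equivalent norms, and $H$ embeds continuously in $L^p(M)$ for some $p>2$.
\end{lem}

\begin{proof}
Let $u\in C_0^\infty(\mathring M)$. Lemma \ref{lem: w} and \eqref{eqn: Jacobi} give $\int r^{-2}u^2\le C\|u\|_H^2$. Also $|R_g|\le Cr^{-2}$, by \eqref{eqn: computation} with $a=0$ and $\psi=1$. Since $Q(u)=\int(4|\nabla u|^2+R_gu^2)$, the norms $\|\cdot\|_H$ and $\|\cdot\|_*$ are equivalent.

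Let $\bar g$ be a smooth metric on the compact manifold $M$ that equals $dr^2+g_{\partial M}$ near $\partial M$. Then $g\le C\bar g$, and $d\vol_g$ is comparable to $r^fd\vol_{\bar g}$. Hence $\|r^{f/2}u\|_{W^{1,2}(\bar g)}\le C\|u\|_*$. The ordinary Sobolev inequality for $\bar g$ gives, for some $q>2$,
\[
\int r^\sigma|u|^q\le C\|u\|_*^q,\qquad\sigma:=\frac{f(q-2)}{2}.
\]
Put $\theta=\frac{2}{2+\sigma}$ and $p=q\theta+2(1-\theta)>2$. By H\"older's inequality,
\[
\int|u|^p\le\Big(\int r^\sigma|u|^q\Big)^{\theta}\Big(\int r^{-2}u^2\Big)^{1-\theta}\le C\|u\|_*^p. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: W}]
Put $E(u)=\tau Q(u)-\int u^2\ln u^2$. If $\|u\|_{L^2}=1$ and $m>0$ is a constant, then
\[
W(g,mu,\tau)=(4\pi\tau)^{-\frac n2}m^2\left(E(u)-\ln m^2-n\right).
\]
So it suffices to find a smooth positive minimizer of $E$ on $\{u\in H:\|u\|_{L^2}=1\}$ that satisfies \eqref{eqn: asymptotic}.

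{\bf Step 1. Existence.} By Jensen's inequality for the probability measure $u^2d\vol_g$ and by Lemma \ref{lem: Lp},
\[
\int u^2\ln u^2\le\frac{2}{p-2}\ln\int|u|^p\le C+C\ln\|u\|_H .
\]
Thus $E(u)\ge\tau\|u\|_H^2-C\ln\|u\|_H-C$. So $E$ is bounded below, and a minimizing sequence $u_j$ is bounded in $H$. Replacing $u_j$ by $|u_j|$ and passing to a subsequence, we may assume that $u_j\to u\ge0$ weakly in $H$, strongly in $L^2$, and almost everywhere. The volume is finite and the $u_j$ are bounded in $L^p$, so the functions $u_j^2\ln u_j^2$ are uniformly integrable and their integrals converge. As $Q(u)\le\liminf Q(u_j)$, the limit $u$ is a minimizer. Its Euler--Lagrange equation is
\begin{equation}\label{eqn: EL}
\tau Q(u,\varphi)=\int\left(u\ln u^2+E(u)\,u\right)\varphi\qquad\text{for all }\varphi\in H,
\end{equation}
where $u\ln u^2\in L^2$ because $u\in L^p$.

{\bf Step 2. Regularity and positivity.} Locally $u$ satisfies \eqref{eqn: interior}, so it is $C^1$. Then $u\ln u^2$ is locally H\"older continuous, and $u$ is $C^2$ by Schauder theory. It is smooth wherever it is positive. To exclude zeros we use Hopf's barrier argument, which is known to tolerate the logarithm (cf. \cite{Rot81,Vaz84}).

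If $u$ has a zero, there is a small geodesic ball $\{d<\rho\}$ on which $u>0$ and whose boundary contains a zero $x_1$. Here $d$ is the distance to the center, and is smooth for $0<d\le\rho$. On this ball, \eqref{eqn: EL} gives $\Delta u\le\beta(u)$ wherever $u\le1/e$, with $\beta(t)=C_1t|\ln t|$. The function $\beta$ is increasing on $[0,1/e]$. Choose $0<\delta\le1/e$ with $u\ge\delta$ on $\{d=\rho/2\}$, and put $\zeta=\delta e^{-Nd}$. For large $N$,
\[
\Delta\zeta=(N^2-N\Delta d)\,\zeta>C_1(|\ln\delta|+Nd)\,\zeta=\beta(\zeta)\quad\text{on }\{\rho/2\le d\le\rho\}.
\]
The minimum of $u-\zeta$ on this annulus is negative, since $u(x_1)=0$. It is not attained on the inner sphere, where $u\ge\zeta$. Nor is it attained at an interior point, where we would have $\Delta u\le\beta(u)\le\beta(\zeta)<\Delta\zeta$. So it is attained on the outer sphere, and hence at $x_1$. But $\nabla u(x_1)=0$, so the outward derivative of $u-\zeta$ at $x_1$ is $N\zeta>0$. This is a contradiction, and therefore $u>0$.

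{\bf Step 3. Asymptotic behavior.} Lemma \ref{lem: gradient}(1) gives $u=O(r^{-n/2})$. Hence
\[
\Lambda:=\tau^{-1}\left(\ln u^2+E(u)\right)\le C|\ln r|
\]
near $\partial M$. By \eqref{eqn: EL}, Lemma \ref{lem: barrier} applies and gives $u=O(r^a)$ for every $a<a_0$. Lemma \ref{lem: gradient}(2) then gives the gradient bound in \eqref{eqn: asymptotic}.
\end{proof}

\begin{thebibliography}{ACM14}

\bibitem[ACM14]{ACM14} K. Akutagawa, G. Carron and R. Mazzeo, \emph{The Yamabe problem on stratified spaces}, Geom. Funct. Anal. \textbf{24} (2014); arXiv:1210.8054.

\bibitem[Bai79]{Bai79} A. Baider, \emph{Noncompact Riemannian manifolds with discrete spectra}, J. Differential Geom. \textbf{14} (1979), 41--57.

\bibitem[BJM12]{BJM} G. P. Bessa, L. P. Jorge and L. Mari, \emph{On the spectrum of bounded immersions}, arXiv:1211.6059.

\bibitem[DW18]{DW18} X. Dai and C. Wang, \emph{Perelman's $\lambda$-functional on manifolds with conical singularities}, J. Geom. Anal. \textbf{28} (2018); arXiv:1708.03937.

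\bibitem[DW20]{DW20} X. Dai and C. Wang, \emph{Perelman's $W$-functional on manifolds with conical singularities}, Math. Res. Lett. \textbf{27} (2020); arXiv:1711.08443.

\bibitem[DW22]{DW22} X. Dai and C. Wang, \emph{Perelman's functionals on manifolds with non-isolated conical singularities}, arXiv:2208.08776.

\bibitem[Fri34]{Fri34} K. Friedrichs, \emph{Spektraltheorie halbbeschr\"ankter Operatoren und Anwendung auf die Spektralzerlegung von Differentialoperatoren}, Math. Ann. \textbf{109} (1934), 465--487 and 685--713.

\bibitem[GT01]{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Classics in Mathematics, Springer, 2001.

\bibitem[KV21]{KV21} K. Kr\"oncke and B. Vertman, \emph{Perelman's entropies for manifolds with conical singularities}, Trans. Amer. Math. Soc. \textbf{374} (2021); arXiv:1902.02097.

\bibitem[Maz91]{Maz91} R. Mazzeo, \emph{Elliptic theory of differential edge operators I}, Comm. Partial Differential Equations \textbf{16} (1991), 1615--1664.

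\bibitem[Ozu20]{Ozu20} T. Ozuch, \emph{Perelman's functionals on cones. Construction of type III Ricci flows coming out of cones}, J. Geom. Anal. \textbf{30} (2020); arXiv:1707.06102.

\bibitem[Per02]{Per02} G. Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem[Rot81]{Rot81} O. S. Rothaus, \emph{Logarithmic Sobolev inequalities and the spectrum of Schr\"odinger operators}, J. Funct. Anal. \textbf{42} (1981), 110--120.

\bibitem[Vaz84]{Vaz84} J. L. V\'azquez, \emph{A strong maximum principle for some quasilinear elliptic equations}, Appl. Math. Optim. \textbf{12} (1984), 191--202.

\end{thebibliography}

\end{document}
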